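\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Taelman class groups in ramified towers]
{Iwasawa-type asymptotic formula for Taelman class groups in ramified $\Z_p$-extensions}
\author{Claude}
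\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kataoka and Okumura proved an Iwasawa-type formula for the $\fp$-parts of Taelman class groups in $\Z_p$-extensions unramified above $\fp$.
We remove the unramified hypothesis.
If the Iwasawa module is torsion, we obtain an asymptotic formula with a $\lambda$-term given by the different and a $\mu$-invariant that can be irrational.
Otherwise the growth is governed by the discriminant, and we obtain an exact formula when the rank is maximal.
In intermediate rank, we show that the Iwasawa module and the ramification breaks do not determine even the leading term.
\end{abstract}

\section{Introduction}

\subsection{The unramified case}

Let $Q$ be a global function field with constant field $\F_q$ of characteristic $p$, and let $A$ be its ring of functions regular away from a fixed place $\infty$.
Let $K$ be a finite extension of $Q$, let $\cO_K$ be the integral closure of $A$ in $K$, and let $E$ be a Drinfeld $A$-module over $\cO_K$.
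Taelman \cite{Tae10} attached to these data the finite $A$-module
\[
H(E/\cO_K)=E(K_\infty)/(E(\cO_K)+\exp_E(K_\infty)),\qquad K_\infty=K\otimes_QQ_\infty .
\]

Let $\cK/K$ be a $\Z_p$-extension with finitely many ramified places, and let $K_n$ be its $n$-th layer.
Fix a prime $\fp$ of $A$.
We write $R=A_\fp$ and $F=Q_\fp$, choose a uniformizer $\pi$ of $R$, and normalize the valuation $v$ on $\overline F$ by $v(\pi)=1$.
We study
\[
H_n=R\otimes_AH(E/\cO_{K_n}),\qquad \ell_n=\length_R(H_n),\qquad M=\varprojlim_nH_n,
\]
the limit being taken along the trace maps.
The Iwasawa module $M$, introduced by Higgins \cite{Hig21}, is finitely generated over $\Lambda=R[[T]]$.
Here $T=\gamma-1$ for a topological generator $\gamma$ of $\Gamma=\Gal(\cK/K)$.

Kataoka--Okumura \cite[Theorem 1.1]{KO} proved that, if no $\fp$-adic place ramifies, then $\ell_n=\mu p^n+\nu$ for $n\gg0$, with integers $\mu$ and $\nu$.
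Their Theorem 4.7 allows ramification above $\fp$, but it replaces $H_n$ by the finite part of a class group with modulus.
In \cite[Remark 5.5]{KO} they point out the difficulty of treating $H_n$ itself.
We know of no earlier formula for $\ell_n$ in the ramified case.

\subsection{Main theorems}

Let $\Sigma$ be the set of $\fp$-adic places ramified in $\cK/K$, and suppose $\Sigma\ne\emptyset$.
Replacing $K$ by a layer only shifts the index $n$, so we assume throughout that every ramified finite place is totally ramified.

For $w\in\Sigma$, let $e_w$ be the ramification index of $K_w/F$.
We write the valuation of the different of $K_{n,w}/K_w$ as $\delta_{w,n}+(1-p^{-n})/e_w$.
The sequence $\delta_{w,n}/p^n$ is non-decreasing, with a limit $c_w\in(0,\infty]$.
We call $w$ \emph{slow} if $c_w<\infty$, \emph{fast} if $c_w=\infty$, and \emph{regular} if it is slow and $\delta_{w,n}=c_wp^n+O(1)$.
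For $s>0$ we set
\[
\kappa_{w,n}(s)=\max_{0\le k\le n}\bigl(p^ks-p^{k-n}\delta_{w,k}\bigr).
\]
This is $p^{-n}\psi(p^ns)$ for the normalized Herbrand function $\psi$ of $K_{n,w}/K_w$.
For a slow place we also set
\[
\kappa_w^{(0)}(s)=\max_{a\in\Z_{\ge0}}\bigl(p^{-a}s-p^{-2a}c_w\bigr),\qquad
\kappa_w^{(h)}(s)=\min\bigl(\kappa_w^{(0)}(s),\,p^{1-2h}c_w\bigr)\quad(h\ge1).
\]

\begin{thm}\label{thm:tors}
Suppose that $M$ is torsion, with characteristic ideal generated by $\pi^{\mu_0}T^\lambda\prod_{i=1}^d(T-\alpha_i)$, where $0<s_i:=v(\alpha_i)<\infty$.
Set $\mu^*=\mu_0+\sum_is_i$.
Then there are a real number $\mu\in[0,\mu^*]$ and a non-empty set $\cB$ of tuples $(b_w)_{w\in\Sigma}$ of non-negative integers with sum $\lambda$ such that
\[
\ell_n=\min_{b\in\cB}\sum_{w\in\Sigma}b_w\delta_{w,n}+\mu p^n+\nu_n,\qquad \nu_n=o(p^n).
\]
Moreover, the following hold.
\begin{itemize}
\item[(1)] We have $\mu=\mu^*-\sum_{i=1}^d\kappa_i$, where each $\kappa_i$ is either $0$ or $\kappa_w^{(h)}(s_i)$ for some slow $w$ and some $h\ge0$.
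\item[(2)] If every $w\in\Sigma$ is regular, then $\nu_n=O(p^{n/2})$. If in addition $\mu_0=0$, then $\nu_n=O(1)$.
\item[(3)] Suppose that every $w\in\Sigma$ is fast, so that $\mu=\mu^*$. If $\mu_0=0$ and $E$ has good supersingular reduction at every $w\in\Sigma$ (as the Carlitz module does), then
\[
\nu_n=-(1+o(1))\sum_{i=1}^d\max_{w\in\Sigma}\kappa_{w,n}(s_i)+O(1).
\]
In particular, $\nu_n\to-\infty$ if $d>0$.
\end{itemize}
\end{thm}

For a single ramified place, the formula reads $\ell_n=\lambda\delta_n+\mu p^n+\nu_n$.
Thus the $\lambda$-invariant, which is absent in \cite{KO}, reappears.
In a number field $\delta_n$ is linear in $n$, so $\lambda\delta_n$ is the counterpart of Iwasawa's term $\lambda n$.

The rank of $M$ is at most $r_\Sigma:=\sum_{w\in\Sigma}[K_w:F]$.
Let $\mathfrak d_{w,n}\subset\cO_{K,w}$ be the discriminant of $K_{n,w}/K_w$.

\begin{thm}\label{thm:rank}
Suppose that $r=\rank_\Lambda M$ is positive.
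\begin{itemize}
\item[(1)] We have
\[
\frac r2p^n\min_{w\in\Sigma}(\delta_{w,n}-\delta_{w,n-1})-O(p^n)\le\ell_n\le\Bigl(\frac r2p^n+O(1)\Bigr)\max_{w\in\Sigma}\delta_{w,n}.
\]
Here $\delta_{w,n}-\delta_{w,n-1}\ge(1-1/p)\delta_{w,n}$. In particular, $\ell_n$ grows at least like $p^{2n}$.
\item[(2)] If $r=r_\Sigma$, there are integers $\mu$ and $\nu$ such that, for $n\gg0$,
\[
\ell_n=\frac12\sum_{w\in\Sigma}\length_R(\cO_{K,w}/\mathfrak d_{w,n})+\mu p^n+\nu .
\]
\end{itemize}
\end{thm}

One might hope that $\mu$ in Theorem \ref{thm:tors} is an integer determined by $M$.
One might also hope that $M$ and the ramification breaks give a formula when $0<r<r_\Sigma$.
Both statements are false.
In the next theorem $A=\F_q[t]$, and $\theta$ is the image of $t$ in $K$.

\begin{thm}\label{thm:eg}
\begin{itemize}
\item[(1)] Let $q=3$, $K=\F_3(\theta)$, $\fp=(t)$, and $\phi_E(t)=\theta+(\theta+1)^2\tau$.
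For every real $c\in[1/4,3/8)$, there is a $\Z_3$-extension of $K$ with $M\simeq\Lambda/(T-t)$ and $\ell_n=c\cdot3^n+O(1)$.
\item[(2)] Let $q=2$, $K=\F_4(\theta)$, $\fp=(t^2+t+1)$, and let $E$ be the Carlitz module.
There are two $\Z_2$-extensions of $K$, each ramified exactly at the two $\fp$-adic places with upper breaks $1,2,4,\dots$, and each with $M\simeq\Lambda$, such that $\ell_n=4^n/6+O(2^n)$ for the first and $\limsup\ell_n/4^n<1/6$ for the second.
\end{itemize}
\end{thm}

We leave two questions open.
We do not know whether $\ell_n/p^{2n}$ converges when $0<r<r_\Sigma$ and all places are regular.
Nor do we know whether the bound $O(p^{n/2})$ is optimal when $\mu_0>0$.

\subsection{Strategy of the proof}

By \cite{KO}, the group $H_n$ is the quotient of $M/T^{p^n}M$ by the image of the integral points of $E$ at the ramified places.
The problem is to measure this image.
For a factor $T-\alpha$ of the characteristic ideal, its size depends on how well the eigenvectors of $\gamma$ with eigenvalue $1+\alpha$, in the completed local tower, can be approximated in the $n$-th layer.
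The eigenvectors form a line over the completed perfection of $K_w$.
The subfields $K_w^{1/p^h}$ filter this line, and this filtration produces the numbers $\kappa_w^{(h)}$.

We borrow several local tools: Sen's basis \cite{Sen69}, approximation by $p$-th powers as in the theory of the field of norms \cite{Win83}, and elements of trace one as in Tate \cite{Tat67} and Coates--Greenberg \cite{CG96}.
Monomials in Artin--Schreier generators are used for Galois modules of differentials in \cite{BCKU}.
The operator in \S\ref{ss:counter} is modeled on the Galois scaffolds of Byott--Elder \cite{BE}.

\subsection{Structure of this paper}

In \S\ref{sec:local}, we collect facts on local fields.
In \S\ref{sec:main}, we prove Theorems \ref{thm:tors} and \ref{thm:rank}.
In \S\ref{sec:eg}, we prove Theorem \ref{thm:eg}.
The main ingredient of Theorem \ref{thm:tors} is a local result, which we state and prove in \S\ref{sec:app} using only \S\ref{sec:local}.

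Throughout, $N$ denotes $p^n$, and lengths are taken over $R$.

\section{Ramified $\Z_p$-extensions of local fields}\label{sec:local}

Fix $w\in\Sigma$ and drop it from the notation.
We write $L_n=K_{n,w}$, $L=L_0$, and $L_\infty=\bigcup_nL_n$, with completion $\hat L_\infty$.
Let $\cO_n\supset\fm_n$ be the integer ring and maximal ideal of $L_n$, and let $\varpi_n$ be a uniformizer.
In characteristic $p$ we have $T^{p^k}=\gamma^{p^k}-1$ and $T^{p^k-1}=\sum_{j<p^k}\gamma^j$.

\subsection{Ramification breaks}

We refer to \cite[Chapters III and IV]{Ser79}.
Let $l_k$ and $u_k$ ($k\ge1$) be the lower and upper breaks, divided by $e$, and set $l_0=u_0=0$.
Thus $l_{k+1}-l_k=p^k(u_{k+1}-u_k)$.
For $1\le k\le n$,
\begin{equation}\label{eq:shift}
v(T^{p^{k-1}}x)\ge v(x)+l_k/N\qquad(x\in L_n),
\end{equation}
with equality for $x=\varpi_n$.
We have
\[
\delta_n=(p-1)\sum_{k=1}^n\frac{l_k}{p^k}=u_n-\frac{l_n}{p^n},\qquad p\delta_{n+1}=\delta_n+(p-1)u_{n+1}.
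\]
For $k\le n$, the ratio of $d\varpi_k/\varpi_k$ to $d\varpi_n/\varpi_n$ has valuation $\delta_n-\delta_k$.

We use Schmid's formula (see \cite{KW18}).
Suppose that the extension is defined by a Witt vector $(a_0,a_1,\dots)$ in which each $a_i$ is integral or has a pole of order $d_i$ prime to $p$; such a vector always exists.
Then $eu_n=\max_{i<n}p^{n-1-i}d_i$, where $d_i=0$ for integral $a_i$.
In particular, $u_{k+1}\ge pu_k$ and $\ord_p(eu_k)\le k-1$.
Together with the formulas above, this gives
\begin{equation}\label{eq:growth}
l_{k+1}\ge3l_k,\qquad \delta_k\le\frac p{p+1}u_k,\qquad \delta_{k+1}\ge p\delta_k .
\end{equation}

Set $l(i)=l_{\ord_p(i)+1}$ for $0<i<N$, and $l(0)=\infty$.
By the definition of the Herbrand function, $\kappa=\kappa_n(s)$ is the unique solution of
\begin{equation}\label{eq:herb}
\sum_{0\le i<N}\min(\kappa,\,l(i)/N)=Ns .
\end{equation}
The maximum defining $\kappa_n(s)$ is attained at the largest $k\le n$ with $u_k\le Ns$.
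For this $k$,
\begin{equation}\label{eq:kappa}
p^ks/(p+1)\le\kappa_n(s)\le p^ks,\qquad\text{and}\qquad \kappa_n(s)<l_{k+1}/N\ \text{ if }k<n .
\end{equation}
We have $k\to\infty$ as $n\to\infty$.
In the fast case also $n-k\to\infty$, so $\kappa_n(s)=o(p^n)$.

\begin{lem}\label{lem:root}
Let $k\le m$, $a\ge1$, and $x\in L_k$.
There is $x'\in L_{m+a}$ with $v(x-x'^{p^a})\ge v(x)+\delta_{m+1}-\delta_k$.
In particular, $L_\infty^{1/p^a}\subset\hat L_\infty$.
\end{lem}

\begin{proof}
Expand $x$ in powers of $\varpi_{m+1}$.
The element $\varpi_{m+1}\,dx/d\varpi_{m+1}$ has valuation at least $v(x)+\delta_{m+1}-\delta_k$, and hence so do all terms whose exponent is prime to $p$.
The other terms form a $p$-th power, which settles the case $a=1$.
The general case follows by induction, since $\delta_{m+a+1}-\delta_{m+a}\ge\delta_{m+1}$.
\end{proof}

\subsection{The filtration by powers of $T$}

Choose an Artin--Schreier generator $\eta_k$ of $L_k/L_{k-1}$ with $T^{p^{k-1}}\eta_k=1$ and $v(\eta_k)=-l_k/p^k$.
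Recall that $el_k$ is prime to $p$.
For $j=\sum_{k\ge1}j_kp^{k-1}$ with $0\le j_k<p$, set
\[
\beta_j=\sum_kj_kl_k/p^k,\qquad \fa_j=\{T^jx\mid x\in\fm_\infty,\ T^{j+1}x=0\}\subset L .
\]

\begin{lem}\label{lem:graded}
We have $\fa_j=\{x\in L\mid v(x)>\beta_j\}$.
Moreover,
\[
\sum_{j<N}\beta_j=\frac12N\delta_n,\qquad \sum_{j<N}\lceil e\beta_j\rceil=\frac12e\,v(\mathfrak d_n).
\]
\end{lem}

\begin{proof}
Set $\eta^{(j)}=\prod_k\eta_k^{j_k}$.
Applying the operators $(T^{p^{k-1}})^{j_k}$ in decreasing order of $k$, we get $T^j\eta^{(j)}=\prod_kj_k!\in\F_p^\times$.
Hence $\eta^{(0)},\dots,\eta^{(j)}$ is an $L$-basis of the kernel of $T^{j+1}$.
The numbers $e\beta_j=-e\,v(\eta^{(j)})$ for $j<N$ represent $N^{-1}\Z/\Z$, so this basis is orthogonal.
This gives the first claim.
The first sum follows from the formula for $\delta_n$.
The second equals $(eN\delta_n+N-1)/2$, as claimed.
\end{proof}

\subsection{Local points and lattices}\label{ss:log}

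Write $\log_E(X)=\sum_{i\ge0}a_iX^{q^i}$.
Its functional equation, for an element of $\fp\setminus\fp^2$, gives $v(a_i)\ge-i$ by induction.
Thus $\log_E$ defines an $R[\Gamma]$-linear map $E(\fm_\infty)\to L_\infty$ (cf.\ \cite{Ros03}).
It maps $E(\pi^2\cO_n)$ isometrically onto $\pi^2\cO_n$, and its kernel is the torsion submodule.
In particular,
\begin{equation}\label{eq:div}
x\in\fm_n,\quad v(x)\ge j+2\quad\Longrightarrow\quad x\in\pi^jE(\fm_n).
\end{equation}
The torsion submodule of $E(\fm_\infty)$ is finite.
Indeed, if a torsion point $x$ lies in $L_n\setminus L_{n-1}$, then $T^{p^{n-1}}x$ is a non-zero torsion point of valuation at least $l_n/p^n$.
This is impossible for large $n$.

On a finite-dimensional $F$-vector space $W$ we fix a norm, written additively as $v$.
For a subspace $V$ and a real number $y$, we set $V(y)=\{x\in V\mid v(x)\ge-y\}$.
Two lattices are \emph{within $C$} of each other if $\pi^{\lceil C\rceil}$ times either one lies in the other.

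\begin{lem}\label{lem:lattice}
Let $V_1,\dots,V_k$ be subspaces spanning $W$.
The signed length of $\sum_jV_j(y_j)$ over $W(0)$ is $\max_b\sum_jb_jy_j+O(1)$, uniformly in the $y_j$.
Here $b$ runs over the tuples such that $W$ has a basis consisting of $b_j$ vectors from each $V_j$.
\end{lem}

\begin{proof}
Fix a basis of each $V_j$ and compute the maximal minors of the resulting matrix of generators.
\end{proof}

\section{Iwasawa-type asymptotic formula}\label{sec:main}

\subsection{Iwasawa modules}\label{ss:Iw}

Let $S$ be the set of ramified finite places.
The module $H_S(E/\cO_{K_n})$ of \cite[\S3]{KO} is the inverse limit, over moduli $\mathfrak f$ supported above $S$, of the finite modules
\[
H_{\mathfrak f}(E/\cO_{K_n})=\operatorname{Cok}\Bigl(E(K_n)\to\frac{E(K_{n,\infty})}{\exp_E(K_{n,\infty})}\oplus\bigoplus_{w\nmid\infty}\frac{E(K_{n,w})}{E(\mathfrak f\cO_{K_n,w})}\Bigr).
\]
By \cite[Propositions 4.4, 4.5 and Theorem 5.4]{KO}, the module $M$ is finitely generated and the trace maps identify $M/T^NM$ with the $\fp$-part of $H_S(E/\cO_{K_n})$.
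Let $P_n$ be the $\fp$-part of $\bigoplus_{w\in S}E(\cO_{K_n,w})$.
By \cite[Propositions 3.4 and 3.10]{KO}, there is an exact sequence
\begin{equation}\label{eq:basic}
R\otimes_AU(E/\cO_{K_n})\to P_n\to M/T^NM\to H_n\to0 .
\end{equation}
Here $U(E/\cO_{K_n})=E(\cO_{K_n})\cap\exp_E(K_{n,\infty})$ has rank $[K_n:Q]-r_E(K_n)$, where $r_E(K_n)$ is the rank of the kernel of $\exp_E$ on $K_{n,\infty}$.

Since the places in $S$ are totally ramified, $P_n=P_0+\bigoplus_{w\in\Sigma}E(\fm_{n,w})$.
The second summand has bounded index in $P_n$, and $\rank_RP_n=r_\Sigma N$.
As $H_n$ is finite, $\rank_\Lambda M\le r_\Sigma$.

By construction, the middle map of \eqref{eq:basic} comes from $A[\Gamma]$-linear maps
\[
[\,\cdot\,]:E(K_{n,w})\to M/T^NM
\]
that are compatible with traces and inclusions.
The inclusion $K_n\subset K_{n+1}$ induces multiplication by $T^{pN-N}$ from $M/T^NM$ to $M/T^{pN}M$.
Indeed, the trace is surjective, and trace followed by inclusion is $T^{pN-N}$.
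Consequently, if $T$ is injective on a quotient $M'$ of $M$, the elements $T^{-N}[x]$ define maps
\begin{equation}\label{eq:iota}
\iota_w:E(L_{\infty,w})\to M'[1/T]/M'\qquad(w\in\Sigma),
\end{equation}
and similarly a map on $P_\infty=\bigcup_nP_n$.

\subsection{The torsion case}

We say that $E$ has \emph{good supersingular reduction} at $w$ if, for some $t\in\fp$, the leading coefficient of $\phi_E(t)$ is a unit at $w$ and all other coefficients lie in the maximal ideal.

\begin{prop}\label{prop:surj}
Let $W_0$ be a quotient of $M$ that is finite free over $R$, and suppose that $T$ is invertible on $W=F\otimes_RW_0$.
If $E$ has good supersingular reduction at $w\in\Sigma$, then $\iota_w(E(\fm_\infty))=W/W_0$.
\end{prop}

\begin{proof}
By strong approximation, $E(K_{n,w})$ surjects onto every $H_{\mathfrak f}(E/\cO_{K_n})$.
Hence $\iota_w(E(L_\infty))=W/W_0$.

We claim that $t$ acts bijectively on $Z=E(L_\infty)/E(\cO_\infty)$.
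Let $a\tau^h$ be the leading term of $\phi_E(t)$.
If $v(x)<0$, then $v(\phi_E(t)x)=q^hv(x)$, which gives injectivity.
By Lemma \ref{lem:root}, there is $y\in L_\infty$ with $v(ay^{q^h}-x)\ge0$, and then $v(x-\phi_E(t)y)\ge\min(0,v(x)/q+1/e)$.
Finitely many such steps give surjectivity.

Let $X$ be the quotient of $W/W_0$ by $\iota_w(E(\cO_\infty))$.
An element of $Z$ is killed by some $T^{p^m}$, and so is its quotient by $t^j$ for every $j$.
Its image in $X$ therefore lies in $\bigcap_jt^jX[T^{p^m}]$.
This intersection is zero because $X[T^{p^m}]$ is finite.
Thus $X=0$.
So $\iota_w(E(\fm_\infty))$ has finite index in the divisible module $W/W_0$, and equals it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tors}]
Let $M_\pi$ and $M_T$ be the images of $M$ in its localizations at $(\pi)$ and $(T)$.
For each $s\in\{s_1,\dots,s_d\}$, let $M_s$ be its image in the product of the localizations at the height one primes whose roots have valuation $s$.
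The map from $M$ to the product of these modules has finite kernel and cokernel.
For each of them, say $M'$, let $\ell_n(M')$ be the length of the cokernel of $\bigoplus_{w\in\Sigma}E(\fm_{n,w})\to M'/T^NM'$.
We claim that
\[
\ell_n=\ell_n(M_\pi)+\ell_n(M_T)+\sum_s\ell_n(M_s)+O(1).
\]
Indeed, let $J$ be any submodule of $M$.
The product of the images of $J$ in the factors, modulo the diagonal image of $J$, is killed by a fixed ideal of finite index, since the factors have pairwise coprime annihilators.
It also has a bounded number of generators, since a finitely generated torsion $\Lambda$-module has a finite filtration whose quotients are finitely generated over discrete valuation rings.
So its length is bounded, and the claim follows from \eqref{eq:basic}.

\emph{The module $M_\pi$.}
It vanishes if $\mu_0=0$.
In general $M_\pi/T^jM_\pi$ has length $\mu_0j$.
As $l_{k+1}$ grows at least like $p^{2k}$, \eqref{eq:shift} and \eqref{eq:div} show that the image of $E(\fm_{n,w})$ is killed by $T^{p^k}$ for some $p^k=O(p^{n/2})$.
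Therefore $\ell_n(M_\pi)=\mu_0p^n+O(p^{n/2})$.

\emph{The module $M_T$.}
It is free of rank $\lambda$ over $R$ and is killed by some $T^{p^m}$.
For $n\ge m$, the map $E(\fm_{n,w})\to M_T$ factors through the trace to $L_m$.
The trace of $\fm_{n,w}$ is an ideal of valuation $\delta_{w,n}+O(1)$.
Let $V_w\subset F\otimes M_T$ be spanned by the image of $E(\fm_{m,w})$.
These subspaces span $F\otimes M_T$ because $H_m$ is finite.
Using $\log_E$, we see that the image of $E(\fm_{n,w})$ is within $O(1)$ of $V_w(-\delta_{w,n})$.
Lemma \ref{lem:lattice} gives $\ell_n(M_T)=\min_{b\in\cB}\sum_wb_w\delta_{w,n}+O(1)$, with $\cB$ as in that lemma.

\emph{The module $M_s$.}
Set $W_0=M_s$ and $W=F\otimes W_0$, and let $J_{w,n}\subset W$ be the preimage of $\iota_w(E(\fm_{n,w}))$.
Then
\[
\ell_n(M_s)=Ns\dim W-\length\Bigl(\sum_{w\in\Sigma}J_{w,n}\Big/W_0\Bigr).
\]
We apply Theorem \ref{thm:local} at each $w$.
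If $w$ is fast, then $J_{w,n}$ is within $o(p^n)$ of $W_0$.
Hence $\sum_wJ_{w,n}$ is within $o(p^n)$ of
\[
W(0)+\sum_{w\text{ slow}}\sum_hW_w^h\bigl(\kappa_w^{(h)}(s)p^n\bigr),
\]
and it is within $O(1)$ if all places are regular.
We apply Lemma \ref{lem:lattice} to this lattice, noting that the maximizing tuple does not depend on $n$.
Adding the contributions, we obtain the formula together with (1) and (2).

In the situation of (3), Proposition \ref{prop:surj} gives $W_w^\infty=W$ for every $w$.
Then $\sum_wJ_{w,n}$ is within $o(\kappa)$ of $W(\kappa)$ for $\kappa=\max_w\kappa_{w,n}(s)$.
This proves (3).
\end{proof}

\subsection{The non-torsion case}

\begin{proof}[Proof of Theorem \ref{thm:rank}(1)]
Choose a map $M\to\Lambda^r$ with finite cokernel, and let $I$ be the image of $\bigoplus_{w\in\Sigma}E(\fm_{n,w})$ in $(\Lambda/T^N)^r$.
Up to $O(1)$, the colength of $I$ is at most $\ell_n$.
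Set $l=\min_wl_{w,n}$.
For $0\le i<p$, \eqref{eq:shift} and \eqref{eq:div} show that $T^{iN/p}I$ is divisible by $\pi^j$ for some $j\ge il/N-3$.
So, in any element of $I$, the coefficients of the powers of $T$ below $T^{N-iN/p}$ have valuation at least $il/N-3$.
The colength of $I$ is therefore at least $r(p-1)l/2-3rN$.
Since $(p-1)l_n=N(\delta_n-\delta_{n-1})$, this is the lower bound.

For the upper bound, let $0\le j<N$ and $x\in\fm_{n,w}$ with $T^{N-j}x=0$.
By the normal basis theorem, $x=T^jx'$ with $x'\in L_n$, and then $\Tr_{L_n/L}(x')=T^{N-1-j}x$.
The element $T^j[x']=[x]$ vanishes in $H_n$, and $[x']$ reduces to $[\Tr_{L_n/L}(x')]$ in $M/TM$.
Hence $T^jH_n/T^{j+1}H_n$ is a quotient of the cokernel of
\[
\bigoplus_{w\in\Sigma}E(\fa_{w,N-1-j})\to M/TM\xrightarrow{T^j}T^jM/T^{j+1}M .
\]
The kernel of the second map is independent of $j$ for $j\ge j_0$, and then its target has rank $r$.
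The map $P_0\to M/TM$ has finite cokernel.
By Lemmas \ref{lem:graded} and \ref{lem:lattice}, for $j\ge j_0$ the cokernel above has length at most $\sum_wb_w\beta_{w,N-1-j}+O(1)$, for a fixed tuple $b$ with sum $r$.
For each $j<j_0$ its length is $O(\max_w\delta_{w,n})$.
Summing over $j$ with Lemma \ref{lem:graded}, and noting that $p^n=O(\delta_{w,n})$, we get the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}(2)]
By \eqref{eq:basic}, we have $rN+\rank_RM[T^N]=\rank_RM/T^NM\le r_\Sigma N$.
So $M[T^\infty]$ is finite, and it injects into $H_n$ for $n\gg0$ because $M=\varprojlim H_n$.
Set $M'=M/M[T^\infty]$.
Let $h(j)$ be the length of the cokernel of the map $P_\infty[T^j]\to T^{-j}M'/M'$ given by \eqref{eq:iota}.
Then $\ell_n-h(p^n)$ is constant for $n\gg0$.

For $j\ge1$, the exact sequence
\begin{equation}\label{eq:step}
0\to P_\infty[T^j]\to P_\infty[T^{j+1}]\xrightarrow{T^j}\bigoplus_{w\in\Sigma}E(\fa_{w,j})\to0
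\end{equation}
maps to the exact sequence
\[
0\to T^{-j}M'/M'\to T^{-j-1}M'/M'\xrightarrow{T^j}T^{-1}M'/M'\to0 .
\]
The map on the right is the restriction of $P_0\to T^{-1}M'/M'$.
The latter has finite cokernel and, since the ranks agree, finite kernel.
As $\beta_{w,j}\to\infty$, the restriction is injective for $j\gg0$.
The snake lemma now gives an integer $\mu$ such that
\[
h(j+1)-h(j)=\mu+\sum_{w\in\Sigma}\length(\cO_{K,w}/\fa_{w,j})\qquad(j\gg0).
\]
For $j\ge1$, the ideal $\fa_{w,j}$ is the $\lceil e_w\beta_{w,j}\rceil$-th power of the maximal ideal.
Summing over $j<p^n$ with Lemma \ref{lem:graded} completes the proof.
\end{proof}

\section{Examples}\label{sec:eg}

We write $C$ for the Carlitz module.
If $K=k(\theta)$ with $k$ finite, then $\exp_C$ maps the closed unit ball of $K_\infty$ onto itself.
So $H(C/\cO_K)=0$ and $k\subset U(C/\cO_K)$.
We also use that $r_C(K_n)$ is the number of infinite places whose completion contains $(-\theta)^{1/(q-1)}$ \cite[Example 2.3]{KO}.

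\subsection{Irrational $\mu$-invariants}

\begin{proof}[Proof of Theorem \ref{thm:eg}(1)]
Set $\sigma=4c/3\in[1/3,1/2)$ and $u_n=\lfloor3^n\sigma\rfloor$.
Let $\cK$ be defined by the Witt vector whose component $a_{n-1}$ is $\theta^{-u_n}$ if $3\nmid u_n$, and $0$ otherwise.
Only $w=(\theta)$ ramifies, and its upper breaks are the $u_n$.
Thus $w$ is regular with $c_w=c$.
The infinite place splits completely.
The place $\mathfrak q=(\theta+1)$ is inert, and we take $\gamma$ to be its Frobenius.

The unit $\phi_C(t-1)(1)=\theta$ generates $C(\fm_0)$, which is the $\fp$-part of $C(\cO_0)$.
By \eqref{eq:basic} and Nakayama's lemma, the Iwasawa module of $C$ vanishes.
Since $r_C(K_n)=0$, the first map of \eqref{eq:basic} for $C$ is injective by \cite[Proposition 5.2]{KO}.
Multiplication by $\theta+1$ identifies $H_{\mathfrak f}(E/\cO_{K_n})$ with $H_{\mathfrak{fq}}(C/\cO_{K_n})$.
The change-of-modulus sequence \cite[Proposition 3.7]{KO} therefore identifies $M/T^NM$ with the $\fp$-part of $C(\cO_{K_n}/\mathfrak q)=C(\F_{3^N})$.
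On this module $t$ acts as $-1+\gamma=T$, so $M\simeq\Lambda/(T-t)$.
The same sequence gives $H_0=0$, since the unit $1$ generates $C(\F_3)$.

We follow the proof of Theorem \ref{thm:local}(1) with $W_0=M$, $\alpha=\theta$, and $s=1>\sigma$.
The map $\iota$ is surjective by Proposition \ref{prop:surj}.
The module $E(\fm_\infty)$ is torsion-free, since non-zero torsion points have valuation $1/(2\cdot3^j)$.
So no rescaling of $\iota$ is needed.
The eigenvector is $B=\sum_j\theta^jx_j$ with $x_0=1$ and $v(x_j)\ge-\sigma j$.
For $j\ge1$ we have $v(\theta^jx_j)>1/2$, so $\theta^jx_j\in\log_E(\fm_\infty)$ and $g(\theta^jx_j)\in W_0$.
On the other hand, $g(\theta)=-\theta\xi(\theta)$ generates $W_0$ because $H_0=0$.
Thus $g(\theta B)\equiv g(\theta)\not\equiv0$ modulo $\pi W_0$, and $W^0=W$.
Since $\kappa^{(0)}(1)=1-c$, we obtain $\ell_n=3^n-(1-c)3^n+O(1)$.
\end{proof}

\subsection{Two towers with the same invariants}\label{ss:counter}

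\begin{proof}[Proof of Theorem \ref{thm:eg}(2)]
Let $\zeta\in\F_4\setminus\F_2$, and set $x=1/(\theta-\zeta)$ and $\bar x=1/(\theta-\zeta^2)$.
We consider the two towers defined by the Witt vectors
\[
[x]+[\bar x]\qquad\text{and}\qquad[\zeta x]+[\bar x].
\]
Both split completely at infinity.
Both are ramified exactly at the poles of $x$ and $\bar x$, with $u_n=2^{n-1}$.
Hence $\delta_n=(2^n-2^{-n})/3$ and $l_n=(2^{2n-1}+1)/3$.

\emph{The Iwasawa modules.}
At both places the completion is $F$, and $\log_C$ maps $C(\fm_0)$ isometrically onto $\fm_0$.
The residue modules are killed by $t^2+t$, so $P_0\simeq R^2$.
The unit $\phi_C(t^2+t)(\zeta)=\theta^2+\theta+1$ generates each of the two factors.
By \eqref{eq:basic}, the module $M/TM$ is generated by the image of either factor, so $M$ is cyclic.
Also by \eqref{eq:basic}, $\rank_RM/T^NM\ge r_C(K_n)=N$.
Thus $M\simeq\Lambda$, and at each place $C(\fm_0)\to M/TM$ is an isomorphism.

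Apply the snake lemma to \eqref{eq:step}, for one place at a time, and use Lemma \ref{lem:graded}.
We find that, at each place, $C(\fm_n)\to\Lambda/T^N$ is injective with image of colength $4^n/6+O(N)$.
In particular, $\ell_n\le4^n/6+O(N)$.

\emph{The first tower.}
It is the base change of a tower over $\F_2(\theta)$, for which the same rank inequality gives $r=r_\Sigma=1$.
The trace maps on class groups are surjective, so Theorem \ref{thm:rank}(2) gives $\ell_n\ge4^n/6-O(N)$.

\emph{A local computation.}
Identify both completions with $F=\F_4((1/x))$, so that $\bar x$ at its pole corresponds to $x$.
The two local extensions of the second tower are given by
\[
\mathrm{Frob}(\mathbf y)-\mathbf y=[ax]+(\text{an integral Witt vector}),\qquad\gamma\mathbf y=\mathbf y+1,
\]
with $a=1$ and $a=\zeta$.
Write $f\approx f'$ if $v(f/f'-1)\ge\epsilon N$ for $n\gg0$ and some fixed $\epsilon>0$.

The function $\min_iv(y_i)/2^i$ on Witt vectors of finite length is ultrametric, and Frobenius doubles it.
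So $v(y_i)\ge-2^{i-1}$.
Serre's map $\mathbf y\mapsto\sum_{i<n}y_i^{2^{n-1-i}}dy_i/y_i$ is additive and kills the image of Frobenius \cite{Ser58}.
Moreover, $\eta_n-y_{n-1}$ lies in $L_{n-1}$ and has valuation at least $-N/4$.
It follows that
\[
d\eta_n=(ax)^{N/2}\frac{dx}x+f\frac{d\varpi_{n-1}}{\varpi_{n-1}},\qquad v(f)\ge-N/4 .
\]
In the basis $d\varpi_{n-1}/\varpi_{n-1}$, the first term has valuation $-N/2+\delta_{n-1}\le-N/3$.
Thus $d\eta_n\approx(ax)^{N/2}dx/x$.

Let $\varphi\in\Gal(L_n/L)$ and $y=v(\varphi\varpi_n/\varpi_n-1)$.
The normalized valuation of $\eta_n$ is odd, so Taylor expansion in $\varpi_n$ gives
\begin{equation}\label{eq:taylor}
v\Bigl((\varphi-1)z-\frac{dz}{d\eta_n}(\varphi-1)\eta_n\Bigr)\ge v(z)+2y,\qquad v\Bigl(\frac{dz}{d\eta_n}\Bigr)\ge v(z)+\frac{l_n}N
\end{equation}
for $z\in L_n$.
Set $\Delta=\gamma^{N/4}-1$ and $\rho=\Delta\eta_n$.
Apply \eqref{eq:taylor} in $L_{n-1}$ to $z=\eta_n^2+\eta_n$.
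This gives
\[
\rho^2+\rho=\Delta z\approx\frac{d\eta_n}{d\eta_{n-1}}\approx(ax)^{N/4},
\]
and hence $\rho\approx(ax)^{N/8}$.

Set $\Psi_0=\Delta+x^{N/8}\Delta^2\in F[\Gamma]$, and note that $(l_n-l_{n-1})/N=N/8$.
For $a=1$, we apply \eqref{eq:taylor} to $\Delta$ and $\Delta^2$.
It shows that $\Psi_0$ raises all valuations on $L_n$ by at least $l_{n-1}/N+\epsilon N$, for a fixed $\epsilon>0$.
For $a=\zeta$, the element $\Psi_0\eta_n=\rho+x^{N/8}$ has valuation $-N/8=v(\eta_n)+l_{n-1}/N$.

\emph{The second tower.}
Let $I_1,I_2\subset\Lambda/T^N$ be the images of $C(\pi^2\cO_n)$ at the places with $a=1$ and $a=\zeta$, respectively.
Each is isomorphic to the corresponding $\cO_n$ as an $R[\Gamma]$-module, and each has colength $4^n/6+O(N)$.
Let $\Theta$ be the length of $(I_1+I_2)/I_1$, so that $\ell_n\le4^n/6-\Theta+O(N)$.

By the local computation, a scalar multiple $\Psi$ of $\Psi_0$ preserves $I_1$, while $X=(\Psi I_2+I_2)/I_2$ is not killed by $\pi^j$ for $j\le\epsilon N-3$.
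Since $\Psi$ is $L_{n-2}$-linear, the isomorphism $I_2\simeq\cO_n$ makes $X$ an $\cO_{n-2}$-module.
Therefore $\length X\ge(\epsilon N-4)N/4$.
On the other hand, $\Psi(I_1\cap I_2)\subset I_1$, so
\[
\length X\le\length\bigl(I_2/(I_1\cap I_2)\bigr)+\length\bigl((I_1+I_2)/I_2\bigr)=2\Theta+O(N).
\]
Thus $\Theta\ge\epsilon4^n/8-O(N)$, which completes the proof.
\end{proof}

\appendix

\section{The local theorem}\label{sec:app}

We keep the notation of \S\ref{sec:local}.
Let $W$ be a finite-dimensional $F$-vector space with an operator $\alpha$ whose eigenvalues all have valuation $s\in(0,\infty)$.
Let $W_0$ be an $\alpha$-stable lattice.
Suppose we are given an $R$-linear map
\[
\iota:E(\fm_\infty)\to W/W_0,\qquad\iota\circ T=\alpha\circ\iota .
\]
Let $J_n\subset W$ be the preimage of $\iota(E(\fm_n))$, and let $W^\infty$ be the largest subspace contained in $\bigcup_nJ_n$.
We abbreviate $\kappa_n=\kappa_n(s)$ and $\kappa^{(h)}=\kappa^{(h)}(s)$.
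In the slow case, set
\[
\ve_n=1+\max_{k\le n+1}|\delta_k-cp^k| .
\]
This is $o(p^n)$, and it is $O(1)$ in the regular case.

\begin{thm}\label{thm:local}
\begin{itemize}
\item[(1)] In the slow case, there are subspaces $W^0\subset W^1\subset\cdots$, with $W^h=W^\infty$ for $h\gg0$, such that $J_n$ is within $O(\ve_n)$ of $W_0+\sum_hW^h(\kappa^{(h)}p^n)$.
\item[(2)] In the fast case, $J_n$ is within $o(\kappa_n)$ of $W_0+W^\infty(\kappa_n)$.
\end{itemize}
\end{thm}

\subsection{Estimates for powers of $T$}

\begin{lem}\label{lem:had}
Let $(y_i)$ be an orthogonal basis of a finite-dimensional normed space over a valued field.
Let $D$ be an automorphism with $v(Dy_i)\ge v(y_i)+t_i$, and set $\epsilon=v(\det D)-\sum_it_i$.
Then $\epsilon\ge0$, and every $y=\sum_ic_iy_i$ satisfies $v(c_iy_i)\ge v(Dy)-t_i-\epsilon$.
\end{lem}

\begin{proof}
Apply the ultrametric Hadamard inequality to $\bigwedge_jDy_j$.
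Then apply it to the same product with $Dy_i$ replaced by $Dy$, which equals $c_i\bigwedge_jDy_j$.
\end{proof}

Following Sen \cite{Sen69}, set $\varpi^{[i]}=\prod_{0\le j<i}\gamma^j\varpi_n$ for $0\le i<N$.
These elements form an orthogonal $L$-basis of $L_n$, and $v(T\varpi^{[i]})=v(\varpi^{[i]})+l(i)/N$.
For an operator $D=T-X$ with $X$ a $\gamma$-invariant scalar, we have
\begin{equation}\label{eq:leib}
D(By)=D(B)\,y+\gamma(B)\,T(y).
\end{equation}

\begin{lem}\label{lem:res}
For $x\in L_n$, $j\ge0$, and any $s'>0$, we have $v(T^jx)\ge v(x)+(j+1)s'-\kappa_n(s')$.
\end{lem}

\begin{proof}
We may assume $x\ne0$.
Give $L_n(X)$ the Gauss valuation with $v(X)=s'$, and consider $D=T-X$ over $L(X)$.
Since $T$ is nilpotent, $v(\det D)=Ns'$.
Set $B=D^{-1}x=-\sum_jX^{-j-1}T^jx$ and $\kappa=v(x)-v(B)$.
The basis $B\varpi^{[i]}$ is orthogonal.
By \eqref{eq:leib}, $D$ raises the valuation of its $i$-th member by at least $\min(\kappa,l(i)/N)$.
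Lemma \ref{lem:had} and \eqref{eq:herb} give $\kappa\le\kappa_n(s')$, which is the claim.
\end{proof}

\begin{lem}\label{lem:z}
For $1\le k\le n$, there is $z\in L_n$ with $v(z)=-p^{k-n}\delta_k$ and $v(T^{p^k-1}z-1)>0$, such that $T^{N-1}z=1$ if $k=n$.
It satisfies $v(T^jz)\ge(j+1-p^k)s'$ for all $j\ge0$ and for $s'=u_k/N$, and also for $s'=u_{k+1}/N$ if $k<n$.
\end{lem}

\begin{proof}
Write $\varpi=\varpi_n$ and take $z=\varpi^{p^k-1}/\prod_{0<j<p^k}(\varpi-\gamma^j\varpi)$.
Its valuation is $-\sum_{0<j<p^k}l(j)/N=-p^{k-n}\delta_k$.
Lagrange's identity says
\[
\sum_{0\le i<p^k}\frac{(\gamma^i\varpi)^{p^k-1}}{\prod_{0\le j<p^k,\,j\ne i}(\gamma^i\varpi-\gamma^j\varpi)}=1 .
\]
Its $i$-th term is obtained from $\gamma^iz$ by reducing the exponents of $\gamma$ modulo $p^k$.
This changes nothing if $k=n$.
If $k<n$, the relative change has valuation at least $(l_{k+1}-l_k)/N>p^k\delta_k/N$.
This proves the claims on $T^{p^k-1}z$.
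The last claim follows from Lemma \ref{lem:res}, since $\kappa_n(s')=p^ks'+v(z)$.
\end{proof}

For $k=n$, set $x_{n,j}=T^{N-1-j}z$ and $b_n(X)=\sum_{j<N}x_{n,j}X^j$.
Then
\begin{equation}\label{eq:bn}
x_{n,0}=1,\qquad v(x_{n,j})\ge-ju_n/N,\qquad(T-X)b_n=-zX^N,
\end{equation}
and $x_{n,j}\in L_m$ whenever $j<p^m$.

We record two ways to descend.
For $x\in L_m^{1/p^a}$, there is $x'\in L^{1/p^a}$ with
\begin{equation}\label{eq:avg}
v(x-x')\ge v(Tx)-\delta_m/p^a .
\end{equation}
Indeed, take $x'=\Tr(z^{1/p^a}x)$, where $z\in L_m$ has trace $1$ and valuation $-\delta_m$.
Also, for $x\in L_{n+1}$, there is $x'\in L_n$ with
\begin{equation}\label{eq:down}
v(x-x')\ge v(T^Nx)-l_{n+1}/p^{n+1}.
\end{equation}
Here we take the constant term of $x$ in the orthogonal basis $1,\eta_{n+1},\dots,\eta_{n+1}^{p-1}$.

\subsection{Linearization}

Multiplying $\iota$ by a power of $\pi$ changes $J_n$ only within $O(1)$.
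After doing so and replacing $W$ by $W^\infty$, we may assume that $\iota$ is surjective and kills the finite torsion submodule.
Then $\iota$ factors through $\log_E(\fm_\infty)=\bigcup_n\log_E(\fm_n)$, a union of finite free $R$-modules.
On each of them, the lifts to $W$ form a non-empty compact set.
So there is an $F$-linear map $\xi:L_\infty\to W$ such that $\xi\circ\log_E$ lifts $\iota$.

Let $f$ be the characteristic polynomial of $\alpha$, and set $\cA=F[X]/(f)$.
We write $\alpha$ also for the class of $X$.
On $\hat L_\infty\otimes_F\cA$ we use the norm
\[
v\Bigl(\sum_{j<\deg f}y_j\alpha^j\Bigr)=\min_j\bigl(v(y_j)+js\bigr).
\]
It satisfies $v(yy')\ge v(y)+v(y')$ and $v(\alpha y)=v(y)+s$.
We let $T$ act on the first factor, extend $\xi$ $\cA$-linearly, and set
\[
D=T-\alpha,\qquad g=\xi\circ D,\qquad Y_n=\{y\in L_n\otimes\cA\mid v(Dy)\ge0\}.
\]
The map $g$ sends $\log_E(\fm_\infty)\supset\pi^2\cO_\infty$ into $W_0$.
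So $v(g(y))\ge v(y)-O(1)$, and $g$ extends to $\hat L_\infty\otimes\cA$.
The operator $D$ is bijective on $L_n\otimes\cA$, and its determinant over $L$ has valuation $Ns\deg f$.
Hence $g(Y_n)+W_0$ is within $O(1)$ of the $\alpha$-stable lattice
\[
J_n':=W_0+\xi(\pi^2\cO_n)\subset J_n .
\]

\begin{lem}\label{lem:lin}
We have $\bigcup_nJ_n'=W$, and hence $\bigcup_ng(Y_n)=W$.
\end{lem}

\begin{proof}
Suppose not, and divide by the largest subspace contained in $\bigcup_nJ_n'$.
Then $W\ne0$ and $\xi$ is bounded on $\cO_\infty$.
Let $x\in\fm_m$ be non-zero, let $m'>m$, and set $j=p^{m'}-p^m$.
As $T^j$ is the trace from $L_{m'}$ to $L_m$, there is $z\in L_{m'}$ with $T^jz=1$.
Approximating $z^{1/p^a}$ for large $a$ by Lemma \ref{lem:root}, we find $z'\in L_\infty$ with $v(z')\ge-v(x)/2$ and $v(T^jz'-1)\ge2$.
Then $x'=xz'$ lies in $\fm_\infty$, and $x\equiv T^jx'$ modulo $\pi^2\cO_\infty$.

Since $v(x')\ge v(x)/2$, the element $\log_Ex'$ is bounded independently of $m'$.
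So $\iota(x')$ lies in a fixed finite module, which $\alpha^j$ kills for large $m'$.
Therefore $\iota(x)$ lies in the finite module $\iota(E(\pi^2\cO_\infty))$.
This contradicts the surjectivity of $\iota$.
The second claim follows by Nakayama's lemma.
\end{proof}

Let $\log_{\ge i}(X)=\sum_{j\ge i}a_jX^{q^j}$ be the tail of $\log_E$.
For $x\in\fm_\infty$ we have $v(g(\log_{\ge i}x))\ge q^iv(x)-O_i(1)$.
For $v(x)\ge1$ this follows from $v(a_j)\ge-j$.
For $v(x)<1$ it holds because $g$ is bounded on $\log_E(\fm_\infty)$ and on bounded subsets of $L_\infty$.
Since $\xi=-\sum_j\alpha^{-j-1}g\circ T^j$, Lemma \ref{lem:res} with $s'=s/q^i$ gives
\begin{equation}\label{eq:tail}
v\bigl(\xi(\log_{\ge i}x)\bigr)\ge-q^i\kappa_n(s/q^i)-O_i(1)\qquad(x\in\fm_n).
\end{equation}

\subsection{The slow case}

Set $\sigma=(1+1/p)c$, so that $u_k/p^k$ increases to $\sigma$.
For $k\le n+1$ we have $l_k/p^k=cp^{k-1}+O(\ve_n)$.
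Let $a\ge0$ be minimal with $r:=p^as>\sigma$.
Then
\[
\kappa^{(0)}=p^{-2a}(r-c),\qquad\kappa_n=\kappa^{(0)}p^n+O(\ve_n).
\]

By \eqref{eq:bn} and compactness, a subsequence of $(b_m)$ converges coefficientwise to a series $b=\sum_jx_jX^j$.
Its coefficients satisfy $x_j\in L_\infty$, $x_0=1$, $Tx_j=x_{j-1}$, and $v(x_j)\ge-\sigma j$.
The convergence holds also for the Gauss valuation $v_r$ with $v_r(X)=r$.
Set
\[
B=\sum_jx_j^{1/p^a}\alpha^j\in\hat L_\infty\otimes\cA .
\]
Then $DB=0$ and $v(B-1)>0$.

\begin{lem}\label{lem:B}
For $n\gg0$, there is $B_n\in L_n\otimes\cA$ with $v(B-B_n)\ge\kappa^{(0)}p^n-O(\ve_n)$.
\end{lem}

\begin{proof}
Set $\rho_n=p^nr-l_{n+1}/p^{n+1}=p^n(r-c)+O(\ve_n)$.
Since $p(r-c)+c/p-r=(p-1)(r-\sigma)>0$, there is $n_0$ such that
\[
0<\rho_n\le\rho_{n+1},\qquad\rho_{n+1}+\delta_n/p\ge p^nr\qquad(n\ge n_0).
\]
Let $n\ge n_0$, and suppose that $b'\in L_{n+1}[X]$ satisfies $v_r(b')\ge0$ and $v_r((T-X)b')\ge\rho_{n+1}$.
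The operator $(T-X)^{N-1}=\sum_{j<N}T^jX^{N-1-j}$ raises $v_r$ on $L_{n+1}[X]$ by at least $\delta_n/p$.
This follows from Lemma \ref{lem:res} with $s'=u_n/p^{n+1}\le r$.
Hence $T^Nb'=X^Nb'+(T-X)^Nb'$ has $v_r\ge p^nr$.
By \eqref{eq:down}, there is $b''\in L_n[X]$ with $v_r(b'-b'')\ge\rho_n$.
It satisfies $v_r(b'')\ge0$ and $v_r((T-X)b'')\ge\rho_n$.

We can start this descent at any $b_m$, because $v_r((T-X)b_m)=p^mr-\delta_m\ge\rho_m$ by \eqref{eq:growth}.
Letting $m\to\infty$ along the subsequence, we obtain
\[
b^{(n)}\in L_n[X]\quad\text{with}\quad v_r(b-b^{(n)})\ge\rho_n\qquad(n\ge n_0).
\]
If $a=0$, this proves the lemma.

Suppose $a\ge1$, so that $r\le(p+1)c$, and set $m=n-a$.
Write
\[
b^{(m)}=b^{(n_0)}+\sum_{n_0\le k<m}\bigl(b^{(k+1)}-b^{(k)}\bigr).
\]
By Lemma \ref{lem:root}, we can replace the coefficients of each summand by $p^a$-th powers of elements of $L_n$.
The error in the $k$-th summand has $v_r$ at least
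\[
\rho_k+\delta_{m+1}-\delta_{k+1}=cp^{m+1}-p^k\bigl((p+1)c-r\bigr)+O(\ve_n)\ge p^m(r-c)-O(\ve_n).
\]
The error in $b^{(n_0)}$ has $v_r\ge\delta_{m+1}-\delta_{n_0}$, which satisfies the same bound.
Taking $p^a$-th roots of the coefficients and substituting $X=\alpha$ divides these bounds by $p^a$.
This gives $B_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(1)]
Set $\cE_h=B\cdot(L^{1/p^h}\otimes\cA)$ and $W^h=g(\cE_h)$.
The operator $D$ kills $\cE_h$.

If $y\in Y_m$, then $v(T(y/B))\ge0$ by \eqref{eq:leib}.
Approximate $y/B$ in a finite layer and apply \eqref{eq:avg} with a large exponent.
We find $h$ and $y'\in\cE_h$ with $v(y-y')\ge-1$.
By Lemma \ref{lem:lin}, $W$ is therefore the sum of $\bigcup_hW^h$ and a bounded set.
So $W^{h_0}=W$ for some $h_0$, which we choose with $p^{1-2h_0}c<\kappa^{(0)}$.

Say that $i\in[0,N)$ has level $h$ if $i/N$ has denominator $p^h$.
For $i$ of fixed level $h$,
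\[
\min(\kappa_n,l(i)/N)=\kappa^{(h)}p^n+O(\ve_n).
\]
We choose an orthogonal basis $y_i$ of $L_n\otimes\cA$ over $L\otimes\cA$, for $n\gg0$.
\begin{itemize}
\item If $i$ has level greater than $h_0$, take $y_i=B_n\varpi^{[i]}$.
By \eqref{eq:leib}, $D$ raises its valuation by at least $l(i)/N=\min(\kappa_n,l(i)/N)$.
\item If $i$ has level $h\le h_0$, take $y_i=B_nz_i$, where $z_0=1$ and $z_i\in L_n$ approximates $\varpi_0^{i/N}$ with relative precision $\delta_{n-h+1}/p^h=cp^{n+1-2h}+O(\ve_n)$.
Such a $z_i$ exists by Lemma \ref{lem:root}.
Then
\begin{equation}\label{eq:yi}
v\bigl(y_i-B\varpi_0^{i/N}\bigr)\ge\kappa^{(h)}p^n-O(\ve_n),
\end{equation}
and $v(Dy_i)$ satisfies the same bound.
\end{itemize}
There are only $p^{h_0}$ indices of the second kind.
By \eqref{eq:herb}, Lemma \ref{lem:had} applies to the $L$-basis $y_i\alpha^j$ with $\epsilon=O(\ve_n)$.
So every $y=\sum_ic_iy_i\in Y_n$ satisfies
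\[
v(c_i)\ge-\min(\kappa_n,l(i)/N)-O(\ve_n).
\]
Conversely, such bounds, with the sign of the error term reversed, imply $y\in Y_n$.

For $h\le h_0$, the elements $B\varpi_0^{i/N}$ of level at most $h$ form a basis of $\cE_h$ that is independent of $n$.
The terms of level greater than $h_0$ are mapped by $g$ into $W^{h_0}(\kappa^{(h_0)}p^n+O(\ve_n))$.
With \eqref{eq:yi}, we conclude that $J_n'$ is within $O(\ve_n)$ of $W_0+\sum_hW^h(\kappa^{(h)}p^n)$.

It remains to compare $J_n$ with $J_n'$.
We now know that $J_n'\supset W(\kappa'p^n)$ for some $\kappa'>0$ and all $n\gg0$.
By \eqref{eq:kappa} and $u_k\ge p^{k-1}u_1$, we have $q^i\kappa_n(s/q^i)\le s+O(p^n/q^i)$, uniformly in $i$.
So for a fixed large $i$, \eqref{eq:tail} gives $\xi(\log_{\ge i}\fm_n)\subset J_n'$ for $n\gg0$.
The remaining terms of $\log_E$ map $\fm_n$ into $\pi^{-i}\cO_n$.
Hence $J_n$ is within $O(1)$ of $J_n'$.
\end{proof}

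\subsection{The fast case}

\begin{proof}[Proof of Theorem \ref{thm:local}(2)]
By \eqref{eq:tail} with $i=0$, we have $J_n\subset W(\kappa_n+O(1))$.
For the other inclusion, fix $0<\eta<1$ and set $s'=(1-\eta)s$.
We shall prove the following.
\begin{itemize}
\item[$(*)$] Let $y\in\bigcup_mY_m$, and let $C\ge0$ with $v(y)\ge-C$.
For $n\gg0$, there is $y'\in L_n\otimes\cA$ with $v(y'-y)\ge-1$ and $v(Dy')\ge\kappa_n(s')-C-1$.
\end{itemize}
This suffices.
Indeed, $g(y')-g(y)$ is bounded independently of $y$.
By Lemma \ref{lem:lin}, we can choose finitely many $y$ whose images under $g$ span an arbitrarily large lattice.
Nakayama's lemma then gives $g(Y_n)\supset W(\kappa_n(s')-O(1))$.
Finally, $\kappa_n(s')\ge(1-(p+1)\eta)\kappa_n$ by \eqref{eq:kappa}, and $\eta$ is arbitrary.

To prove $(*)$, define $m$ by $u_m\le Ns'<u_{m+1}$, and set $a=n-m$.
Both $m$ and $a$ tend to infinity with $n$.
Set
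\[
B'=\sum_{j<p^m}x_{m,j}^{1/p^a}\alpha^j .
\]
By \eqref{eq:bn}, its $j$-th term has valuation at least $j\eta s$, and
\[
v(DB')=p^ms-\delta_m/p^a\ge l_m/N+\eta sp^m .
\]
For large $n$, \eqref{eq:leib} gives $v(T(y/B'))\ge0$.
Truncating $B'$, we see that $y/B'$ agrees, up to an error of valuation at least $0$, with an element of $L_{m_1}^{1/p^a}\otimes\cA$, where $m_1$ is independent of $n$.
By \eqref{eq:avg}, for large $n$ there is $x\in L^{1/p^a}\otimes\cA$ with $v(y/B'-x)\ge-1$.
Then $y_1=B'x$ lies in $L_m^{1/p^a}\otimes\cA$, and for large $n$ it satisfies $v(y_1-y)\ge-1$ and $v(Dy_1)\ge l_m/N$.

By Lemma \ref{lem:root}, there is $y_2\in L_n\otimes\cA$ with
\[
v(y_2-y_1)\ge(\delta_{m+1}-\delta_m)/p^a-C-1=(1-1/p)\,l_{m+1}/N-C-1 .
\]
This is at least $l_m/N$ for large $n$, because $l_{m+1}\ge3l_m$ and $l_{m+1}/N>\kappa_n(s')\to\infty$.
Thus $v(y_2-y)\ge-1$ and $v(Dy_2)\ge l_m/N$.

Now define $k$ by $u_k\le Ns<u_{k+1}$.
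Since $\ord_p(eu_k)<k$ and $n-k\to\infty$, we have $u_k\ne Ns$ for large $n$.
Take $z$ as in Lemma \ref{lem:z}, and set
\[
B_n=-\alpha^{p^k}D^{-1}z=\sum_{j\ge0}T^j(z)\,\alpha^{p^k-1-j}.
\]
Then $v(DB_n)=\kappa_n$.
Also $v(B_n-1)>0$, by Lemma \ref{lem:z} with $u_k/N$ for the terms $j<p^k-1$ and with $u_{k+1}/N$ for the terms $j\ge p^k$.
By \eqref{eq:leib} and \eqref{eq:herb}, Lemma \ref{lem:had} applies to the basis $B_n\varpi^{[i]}\alpha^j$, with $t_i=\min(\kappa_n,l(i)/N)$ and $\epsilon=0$.

Expand $y_2$ in this basis.
The terms with $l(i)\le l_m$ have valuation at least $0$, and we let $y'$ be the sum of the other terms.
Then $v(y'-y)\ge-1$, and
\[
v(Dy')\ge\min(\kappa_n,\,l_{m+1}/N)-C-1\ge\kappa_n(s')-C-1 .
\]
This proves $(*)$ and completes the proof.
\end{proof}

\end{document}
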